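\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Mobility edges for Bjerkl\"ov's one frequency quasi-periodic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the transition from absolutely continuous to singular spectrum for the potential $e^{Kf(\theta+\omega)}+e^{-Kf(\theta)}$. For every non-constant analytic $f$ with zero mean and every irrational $\omega$, it occurs at energy $e^{-(\Delta+o(1))K}$, where $\Delta$ is given explicitly by the Birkhoff sums of $f$. For bounded type frequencies and non-degenerate $f$, the energy is $e^{-\Delta K}$ up to constant factors. The transition need not be a single mobility edge: at every irrational frequency, the two regimes can alternate any prescribed number of times at arbitrarily large $K$.
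\end{abstract}

\section{Introduction}

Bjerkl\"ov \cite{Bjer} introduced the operator on $\ell^2(\Z)$
\begin{equation}\label{H}
(H_{K,\theta,\omega}u)_n=-u_{n+1}-u_{n-1}+V(\theta+n\omega)u_n,\qquad
V(\theta)=e^{Kf(\theta+\omega)}+e^{-Kf(\theta)}.
\end{equation}
Throughout, $f$ is a non-constant real analytic function on $\T=\R/\Z$ with zero mean, $\omega$ is irrational and $K>0$. The spectrum $\Sigma$ does not depend on $\theta$, and $\min\Sigma=0$. For Diophantine $\omega$, fixed $\epsilon>0$ and large $K$, Bjerkl\"ov showed that the Lyapunov exponent $L(E)$ is at least $cK$ outside $[0,\epsilon]$. Zhang \cite{Z} then obtained mixed spectra, singular above $\epsilon$ and absolutely continuous in some interval $[0,\epsilon_0]$. He took $\omega$ near a given Diophantine number and $f$ analytic in a strip much wider than $K$. The energies between $\epsilon_0$ and $\epsilon$ were left undecided.

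In this paper we find where the transition takes place, with no condition on the frequency or on the strip. Let $L(E,y)$ be the Lyapunov exponent at phases $x+iy$ (see the next section). An energy $E\in\Sigma$ is \emph{supercritical} if $L(E)>0$, and \emph{subcritical} if $L(E,y)=0$ for all small $|y|$. Put
\[
E_-(K)=\inf\{E\in\Sigma: E\text{ is not subcritical}\},\qquad E_+(K)=\sup\{E\in\Sigma: L(E)=0\},
\]
\[
S_k(\theta)=\sum_{j=1}^kf(\theta+j\omega),\qquad
\Delta=\sup_{k\ge0,\ \theta\in\T}\big(-S_k(\theta)-S_{k+1}(\theta)\big)\in(0,\infty].
\]
We will see that $\Delta<\infty$ exactly when $g(\theta)-g(\theta-\omega)=f(\theta)$ has a continuous solution $g$. In that case
\begin{equation}\label{Delta}
\Delta=2\max g-\min\big(g+g(\cdot+\omega)\big),
\end{equation}
and we define the non-negative functions
\[
a=2\max g-2g,\qquad b=g+g(\cdot+\omega)-\min\big(g+g(\cdot+\omega)\big).
\]
We call $(f,\omega)$ \emph{non-degenerate} if $g$ is analytic, $a''>0$ at the zeros of $a$, and $b''>0$ at the zeros of $b$. Write $\|\omega\|=\dist(\omega,\Z)$. The frequency is Diophantine if $\|n\omega\|\ge cn^{-\tau}$ for some $c,\tau>0$ and all $n\ge1$, and of bounded type if one can take $\tau=1$. We write $\omega\in SDC$ if $\|n\omega\|\ge c/(n\log^2(n+1))$ for all $n\ge1$, which holds for a.e.\ $\omega$.

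\begin{thm}\label{main}
For every $f$ and every irrational $\omega$,
\begin{equation}\label{limit}
\lim_{K\to\infty}\frac{\log E_-(K)}K=\lim_{K\to\infty}\frac{\log E_+(K)}K=-\Delta .
\end{equation}
Moreover:
\begin{description}
\item[(a)] $E_-(K)>0$ for all $K$. If $\Delta<\infty$, then $E_-(K)\ge cK^{-4}e^{-\Delta K}$ for $K\ge1$.
\item[(b)] If $K\to\infty$ and $K^{-1}\log E_K\to-\gamma\in\R$, then $L(E_K)/K\to\ell(\gamma)$, where $\ell$ is given by \eqref{ell} below. One has $\ell(\gamma)>0$ if and only if $\gamma<\Delta$.
\end{description}
\end{thm}

Combined with known results on the two regimes, this gives the spectral types.

\begin{cor}\label{types}
Let $K$ be large. Both $[0,E_-)$ and $(E_+,\infty)$ meet $\Sigma$. In $[0,E_-)$ the spectrum is purely absolutely continuous for a.e.\ $\theta$, and for every $\theta$ if $\omega$ is Diophantine. In $(E_+,\infty)$ it is
\begin{description}
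\item[(a)] pure point with exponentially decaying eigenfunctions, if $\omega$ is Diophantine and $\theta$ is outside a set of Hausdorff dimension zero;
\item[(b)] purely singular continuous for a dense $G_\delta$ set of $\theta$;
\item[(c)] purely singular continuous for every $\theta$, if $\limsup_n -n^{-1}\log\|n\omega\|=\infty$.
\end{description}
\end{cor}

In the non-degenerate case the transition is located much more precisely.

\begin{thm}\label{sharp}
Let $(f,\omega)$ be non-degenerate. There are $c,C>0$ such that for large $K$:
\begin{description}
\item[(a)] $E_-(K)\ge ce^{-\Delta K}$;
\item[(b)] if $\omega\in SDC$, then $E_+(K)\le\exp\big(-\Delta K+C(\log K)^{24}\big)$;
\item[(c)] if $\omega$ is of bounded type, then $ce^{-\Delta K}\le E_\pm(K)\le Ce^{-\Delta K}$.
\end{description}
\end{thm}

For example, $f(\theta)=\cos2\pi\theta$ has $g(\theta)=\sin(2\pi\theta+\pi\omega)/(2\sin\pi\omega)$. It is non-degenerate for every irrational $\omega$, and
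\[
\Delta=\cot(\pi\|\omega\|/2).
\]

These results suggest that for large $K$ a single energy separates the two regimes. This is false in general, at every frequency.

\begin{thm}\label{many}
Let $\omega$ be irrational and $N\ge1$. There are a trigonometric polynomial $f$, with $(f,\omega)$ non-degenerate, and arbitrarily large $K$ with the following property. There are disjoint open intervals $I_1<I_2<\dots<I_{2N}$, each meeting $\Sigma$, such that all of $\Sigma\cap I_j$ is subcritical for odd $j$ and supercritical for even $j$.
\end{thm}

So the window in Theorem \ref{sharp}(c) cannot in general be replaced by a point. We do not know whether the edge is unique for the particular choice $f=\cos2\pi\theta$.

Coexistence of spectral types was obtained earlier by Bourgain \cite{Bo} for two frequencies, by Fedotov and Klopp \cite{FK} in the continuum, and by Bjerkl\"ov and Krikorian \cite{BK} for peaky potentials. Avila \cite{A0} found arbitrarily many alternations near the critical almost Mathieu operator. Wang, Xia, You, Zheng and Zhou \cite{W} computed exact mobility edges for the generalized Aubry--Andr\'e and mosaic models, where the acceleration is at most one and $L$ is explicit on the spectrum. For \eqref{H}, we know of no earlier result that locates the transition. The localization in Corollary \ref{types} is due to Ge and Jitomirskaya \cite{GJ}; our contribution there is the range of energies. Theorems \ref{main}--\ref{many} do not use \cite{GJ} or almost reducibility.

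The proofs use the zero energy solution of \cite{Bjer} to rewrite \eqref{H} as a string of masses and resistances. That barrier heights govern the small eigenvalues of such a string is familiar from Sinai's random walk \cite{FLM,BF}. To reach every energy we move the phase to a complex line, as in Sorets and Spencer \cite{SS}, apply the avalanche principle of Goldstein and Schlag \cite{GS} there, and return by convexity, as in \cite{DK,HM}. Subcriticality is deduced from an upper bound and the quantization of acceleration, as in \cite{MSW}. For Theorem \ref{many} we show that a mosaic model like that of \cite{W} appears inside \eqref{H} after rescaling.

\section{Singular spectrum above the threshold}

Fix $h>0$ such that $f$, and $g$ if it is analytic, are holomorphic near $|\im z|\le h$. Let
\[
A(z,E)=\begin{pmatrix}V(z)-E&-1\\1&0\end{pmatrix},\qquad A^n(z,E)=\prod_{k=n-1}^0A(z+k\omega,E),
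\]
\[
L(E,y)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^n(x+iy,E)\|\,dx,\qquad L(E)=L(E,0).
\]
Iterates of other cocycles are written in the same way. By Avila \cite{A0}, for real $E$ the function $L(E,\cdot)$ is even, convex and piecewise affine with slopes in $2\pi\Z$. If $E\in\Sigma$ and the slope at $0+$ vanishes, then $L(E)=0$. Hence, for $0<y<y'\le h$,
\begin{gather}
L(E,y)-\frac y{y'}L(E,y')\le L(E)\le L(E,y),\label{conv}\\
E\in\Sigma\ \text{ and }\ L(E,y)<2\pi y\quad\Longrightarrow\quad E\text{ is subcritical}.\label{crit}
\end{gather}
Constants $c,C$ may depend on $f$ and $\omega$, but not on $K$ or $E$.

\medskip\noindent\textbf{The string.}
Put
\[
X(t)=\begin{pmatrix}1&0\\-t&1\end{pmatrix},\qquad Y(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
G(z)=\begin{pmatrix}1&0\\e^{-Kf(z)}&-1\end{pmatrix}.
\]
The sequence $\psi_k=e^{KS_k}$, extended to $k<0$ by $S_k-S_{k-1}=f(\cdot+k\omega)$, solves $H\psi=0$. Let
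\[
m_k=\psi_k^2,\qquad r_k=(\psi_k\psi_{k+1})^{-1},\qquad w_k=u_k/\psi_k,\qquad v_k=(w_k-w_{k-1})/r_{k-1}.
\]
Then $Hu=Eu$ becomes $v_{k+1}=v_k-Em_kw_k$, $w_{k+1}=w_k+r_kv_{k+1}$. Therefore the cocycle $\tilde A(z)=G(z+\omega)A(z,E)G(z)^{-1}$ satisfies
\begin{equation}\label{string}
\tilde A^n=\diag(\psi_n,\psi_n^{-1})\prod_{k=n-1}^0Y(r_k)X(Em_k).
\end{equation}
For real phases and finitely supported real $u$,
\begin{equation}\label{form}
\langle u,Hu\rangle=\sum_k(w_{k+1}-w_k)^2/r_k,\qquad \|u\|^2=\sum_km_kw_k^2 .
\end{equation}
At $E=0$ the cocycle $\tilde A$ is triangular with diagonal $e^{\pm Kf(z+\omega)}$, so $L(0,y)=0$ for $|y|\le h$. Thus $0\in\Sigma\subset[0,2+2e^{K\|f\|_\infty}]$. Since $L(0)=0$, the Thouless formula for the integrated density of states $\cN$ reads
\begin{equation}\label{thouless}
L(E)=\int\log|1-E/E'|\,d\cN(E').
\end{equation}

If $\Delta<\infty$, then $S_k\ge-C$ for all $k\geq0$. The Denjoy--Koksma inequality gives $|S_q|\le C$ for continued fraction denominators $q$. Taking $q\ge k$, we get $S_k=S_q-S_{q-k}(\cdot+k\omega)\le2C$. The Gottschalk--Hedlund theorem now provides a continuous $g$. Conversely, if $g$ exists then $S_k=g(\cdot+k\omega)-g$, and \eqref{Delta} follows by minimality.

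When $\Delta<\infty$ we write
\[
E=s^2e^{-\Delta K},\qquad s>0.
\]
Conjugating $\tilde A$ by $\diag(e^{-Kg},e^{Kg})$ and by a constant diagonal matrix gives
\begin{equation}\label{B}
B(z)=Y\big(se^{-Kb(z)}\big)X\big(se^{-Ka(z)}\big).
\end{equation}
At energy $-E$ only the sign inside $X$ changes. As $\|X(t)\|,\|Y(t)\|\le1+|t|$,
\begin{equation}\label{upper}
L(\pm E,y)\le\int_\T\Big(\log\big(1+s|e^{-Ka(x+iy)}|\big)+\log\big(1+s|e^{-Kb(x+iy)}|\big)\Big)dx .
\end{equation}
Here $y=0$ if $g$ is only continuous.

\medskip\noindent\textbf{Products on a complex line.}
A \emph{word} is a finite sequence of letters. Each letter is a \emph{mass} or a \emph{resistance} and carries a function $\varphi_j$, real on the real axis. Its matrix is $X(e^{\varphi_j})$ for a mass and $Y(e^{\varphi_j})$ for a resistance. The matrix $M$ of the word is the product of these, with the first letter on the right. A \emph{chain} is a possibly empty subsequence of the form mass, resistance, \dots, mass, resistance. For real $x$, let $W(x)\ge0$ be the maximum of $\sum\varphi_j(x)$ over all chains.

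When the product is expanded, only alternating subsequences survive, and $M_{11}$ is the sum of $\pm\exp\sum\varphi_j$ over chains. By telescoping, deleting a set $\mathcal D$ of letters changes $M$ in norm by at most
\begin{equation}\label{delete}
\sum_{j\in\mathcal D}|e^{\varphi_j}|\ \prod_j\big(1+|e^{\varphi_j}|\big).
\end{equation}
The next lemma shows that the signs cause little cancellation, unless a single mass resonates with a single resistance.

\begin{lem}\label{nocancel}
Consider a word with at most $d$ letters. If $x$ is real and $|\varphi_i(x)+\varphi_k(x)|\ge d$ for every mass $i$ and every resistance $k$, then $|M_{11}(x)|\ge3^{-d}e^{W(x)}$.
\end{lem}

\begin{proof}
Let $(w,v)$ be the image of $(1,0)$ under the first $l$ letters. Let $(\bar w,\bar v)$ be the image when each $X(t)$ is replaced by $X(-t)$. Call $e^{\varphi_j(x)}$ the weight of letter $j$. We claim that $|w|\ge3^{-l}\bar w$, that $|v|\ge3^{-l}\bar v$, and that after the first mass one of the following holds:
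\begin{description}
\item[(i)] $-v/w\in[2^{-l}m,2^lm]$, where $m$ is the weight of some mass;
\item[(ii)] $w/v\in[2^{-l}r,2^lr]$, where $r$ is the weight of some resistance.
\end{description}
Resistances before the first mass act trivially, and (i) holds just after that mass.

Suppose the next letter is a mass of weight $m'$, so that $v'/w=v/w-m'$. In case (i) the two terms have the same sign. Then $|v'|=|v|+m'|w|$, and (i) holds at step $l+1$ with $m$ or $m'$. In case (ii) we have $|\log(m'r)|\ge d\ge l+1$, so one of the two terms is at least twice the other. Then $|v'|\ge\frac13(|v|+m'|w|)$. Also $v'/w$ has the sign of the larger term and is within a factor $2$ of it, which gives (i) with $m'$ or (ii) with $r$.

For a resistance of weight $r'$, use $w'/v=w/v+r'$ and exchange the two cases. This proves the claim. At the end of the word, $w=M_{11}(x)$ and $\bar w\ge e^{W(x)}$.
\end{proof}

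\begin{prop}\label{line}
Let $J$ be a compact interval with $1\le|J|\le2$, and let $0<\rho\le1/20$. Consider a word with $d$ letters whose $\varphi_j$ are holomorphic, with $|\varphi_j'|\le\Gamma$, in the complex $12\rho$-neighborhood of $J$. Suppose that every subinterval of $J$ of length $\rho$ contains a point satisfying the hypothesis of Lemma \ref{nocancel}. Then there is $y\in(0,\rho)$ such that, for every initial segment of the word and every $x\in J$,
\[
W(x)-\Lambda\le\log\|M(x+iy)\|\le W(x)+2\varphi^*+\Lambda .
\]
Here $\varphi^*=\max_j\max_J\max(\varphi_j,0)$ and $\Lambda=C_*d(1+\Gamma\rho)\log(d/\rho)$, with $C_*$ absolute.
\end{prop}

\begin{proof}
There are at most $2^d$ alternating subsequences, and each is a chain plus at most two letters. This gives the upper bound for every $y\in(0,\rho)$.

For the lower bound we use Cartan's estimate \cite[Ch.~I, Theorem 11]{Le}. Let $F$ be holomorphic with $|F|\le e^\sigma|F(x_0)|\neq0$ on $|z-x_0|\le2eR$, and let $0<t<1$. Then
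\[
\log|F(z)/F(x_0)|\ge-\big(2+\log\tfrac{3e}{2t}\big)\sigma
\]
on $|z-x_0|\le R$, outside discs whose radii sum to at most $4tR$.

Choose at most $3/\rho$ points $x_0$ as in Lemma \ref{nocancel}, so that every point of $J$ is within $\rho$ of one of them. For each $x_0$ and each initial segment take $F=M_{11}$, $R=2\rho$ and $t=\rho/(100d)$. By Lemma \ref{nocancel} we may take $\sigma=d\log6+11d\Gamma\rho$. The radii of all the exceptional discs sum to less than $\rho/4$, so some line $\im z=y\in(0,\rho)$ misses them all. The lower bound follows because $W$ is $d\Gamma$-Lipschitz.
\end{proof}

We use the following form of the avalanche principle of \cite{GS}.

\begin{lem}\label{AP}
Let $M_1,M_2,\dots\in SL(2,\C)$, $D\ge0$ and $\Phi_j\ge2D+2$. Suppose that for all $j$
\[
\log\|M_j\|\le\Phi_j,\qquad\log\|M_{j+1}M_j\|\ge\Phi_j+\Phi_{j+1}-D .
\]
Then $\log\|M_n\cdots M_1\|\ge\sum_{j\le n}(\Phi_j-2D-2)$ for all $n$.
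\end{lem}

\begin{proof}
Put $\lambda=e^{-D}$ and $\sigma_j=\|M_j\|$. Then $\sigma_j\ge e^{\Phi_j-D}\ge e^{D+2}$. So $M_j=\sigma_j(u_jv_j^*+R_j)$ with unit vectors $u_j,v_j$ and $\|R_j\|=\sigma_j^{-2}\le\lambda^2/50$. Since $\|M_{j+1}M_j\|\ge\lambda\sigma_j\sigma_{j+1}$, we get $|v_{j+1}^*u_j|\ge0.9\lambda$.

Let $\xi$ be a unit vector with $t=|v_j^*\xi|\ge\lambda/4$. Then $0.9t\le|M_j\xi|/\sigma_j\le1.1t$ and $|v_{j+1}^*M_j\xi|/\sigma_j\ge0.8\lambda t$. Hence $M_j\xi/|M_j\xi|$ satisfies the same condition for $j+1$, and $|M_j\xi|\ge e^{\Phi_j-2D-2}$. Start from $\xi=v_1$.
\end{proof}

\noindent\textbf{The Lyapunov exponent at large coupling.}
Define
\begin{equation}\label{ell}
W_n(\theta,\gamma)=\max\sum_{t=1}^j\big(2S_{i_t}-S_{k_t}-S_{k_t+1}-\gamma\big)(\theta),\qquad
\ell(\gamma)=\lim_{n\to\infty}\frac1n\int_\T W_n(\theta,\gamma)\,d\theta .
\end{equation}
The maximum is over $j\ge0$ and $0\le i_1\le k_1<i_2\le k_2<\dots<i_j\le k_j<n$. For $i\le k$ we have $2S_i-S_k-S_{k+1}=-(S_{k-i}+S_{k-i+1})(\cdot+i\omega)$. Hence
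\[
0\le W_n\le C_\gamma n,\qquad W_{n+n'}(\theta,\gamma)\ge W_n(\theta,\gamma)+W_{n'}(\theta+n\omega,\gamma).
\]
So the limit exists, and $\ell$ is non-increasing. If $\gamma\ge\Delta$, then $W_n=0$. If $\gamma<\Delta$, then some $W_n$ is positive on an open set. Minimality and superadditivity then give
\begin{equation}\label{linear}
\min_\theta W_n(\theta,\gamma)\ge c_\gamma n\quad\text{for large }n.
\end{equation}
Thus $\ell(\gamma)>0$ exactly when $\gamma<\Delta$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix a large $n$ and put $\sigma_n=1+|\gamma|+\max_{k\le2n}\|S_k\|_\infty$. By unique ergodicity, $\sigma_n=o(n)$. We apply Proposition \ref{line} on $J=[0,1]$ to the word in \eqref{string} with $2n$ sites. Its masses carry $2KS_i+\log E_K$ and its resistances carry $-K(S_k+S_{k+1})$. So $d=4n$ and $\Gamma\le C_nK$.

None of the functions $2S_i-S_k-S_{k+1}$ is constant. Indeed, take $l$ with $\hat f_l\ne0$ and put $\zeta=e^{2\pi\sqrt{-1}\,l\omega}$. The $l$-th Fourier coefficient is
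\[
\hat f_l\,\frac{\zeta}{\zeta-1}\big(2\zeta^i-\zeta^k(1+\zeta)\big),
\]
which is nonzero because $|1+\zeta|<2$. So each of these functions equals $\gamma$ at only finitely many points. Hence, for fixed small $\rho$, the hypothesis of Proposition \ref{line} holds for large $K$.

If $\rho$ is small in terms of $n$ and $K$ is large, then $\Lambda\le K$. The diagonal factor in \eqref{string} and the term $\varphi^*$ contribute $O(K\sigma_n)$. We obtain $y\in(0,\rho)$ such that
\[
\big|\log\|\tilde A^l(x+iy)\|-KW_l(x,\gamma)\big|\le CK\sigma_n,\qquad x\in\T,\quad l=n,2n .
\]
In particular $nL(E_K,y)\le K\int W_n+CK\sigma_n$. This settles the case $\gamma\ge\Delta$.

If $\gamma<\Delta$, apply Lemma \ref{AP} with
\[
M_j=\tilde A^n(x+jn\omega+iy),\qquad\Phi_j=KW_n(x+jn\omega,\gamma)+CK\sigma_n,\qquad D=3CK\sigma_n .
\]
Its hypotheses follow from superadditivity and \eqref{linear}. Integrating in $x$ gives $nL(E_K,y)\ge K\int W_n-C'K\sigma_n$. Since $L(E_K,h)\le C_\gamma K$, \eqref{conv} yields
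\[
\Big|\frac{L(E_K)}K-\frac1n\int_\T W_n(x,\gamma)\,dx\Big|\le\frac{C'\sigma_n}n+\frac{C_\gamma\rho}h .
\]
Let $K\to\infty$, then $\rho\to0$, then $n\to\infty$.
\end{proof}

By compactness of the range of $K^{-1}\log E$, it follows that for each $\gamma<\Delta$ and all large $K$,
\begin{equation}\label{pos}
L(E)\ge\tfrac12\ell(\gamma)K\qquad\text{for all }E\in\Sigma\cap[e^{-\gamma K},\infty).
\end{equation}

\noindent\textbf{The non-degenerate case.}
Let $(f,\omega)$ be non-degenerate, and let $d_a(x)$ be the distance from $x$ to the finite zero set of $a$. For $|y|\le h$,
\begin{equation}\label{nd}
\re a(x+iy)\ge cd_a(x)^2-Cy^2,\qquad a(x)\le Cd_a(x)^2,\qquad|a'(x+iy)|\le C(d_a(x)+|y|).
\end{equation}
Also $a''(x)\ge c$ when $d_a(x)\le c$. The same holds for $b$. For $s=e^T$ with $T\ge1$, put $\eta=\sqrt{T/K}$. If $\eta\le h$, then \eqref{upper} and \eqref{nd} give
\begin{equation}\label{upT}
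L(\pm E,y)\le CT\eta,\qquad|y|\le\eta .
\end{equation}

\begin{prop}\label{quant}
There are $\eta_0,C_0,C_1>0$ with the following property. Suppose $\eta\le\eta_0$, and let $q$ be a continued fraction denominator of $\omega$. If $Q=q\eta$ satisfies $Q\ge C_0$ and $T\ge C_1Q^{12}$, then $L(E)\ge T/(7q)$.
\end{prop}

\begin{proof}
Any $q$ consecutive points of an orbit are obtained from a translate of $\frac1q\Z/\Z$ by moving each point less than $1/q$. So they come within $2/q$ of every point, and at most $Q+3$ of them lie in any interval of length $\eta$.

Let $\mathcal W_n(x)$ be the function $W$ for the word of $B^n(x)$. It is superadditive, like $W_n$. If $C_0$ is large, any $q$ consecutive sites contain one with $Ka\le T/2$ and one with $Kb\le T/2$. Hence $\mathcal W_{2q}\ge T$, and
\begin{equation}\label{twenty}
\mathcal W_n\ge20T\qquad\text{for }n\ge40q.
\end{equation}

Consider the word of $B^{82q}(\eta\zeta)$, for $\zeta$ near $J=[-1,1]$. Its letters carry $\varphi=T-Ka(\eta\zeta+k\omega)$ or $\varphi=T-Kb(\eta\zeta+k\omega)$. Accordingly, put $t=d_a(k\omega)/\eta$ or $t=d_b(k\omega)/\eta$. For each integer $j\geq0$, at most $CQ$ letters have $t\in[j,j+1)$. By \eqref{nd}, for $|\zeta|\le2$,
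\[
\re\varphi\le T(C-ct^2),\qquad|\varphi'|\le CT(1+t),
\]
and $\varphi\le T$ on $J$. Thus $\prod(1+|e^\varphi|)\le e^{CQT}$.

Delete all letters with $t>C'\sqrt Q$, where $C'$ is large. By \eqref{delete}, this changes the matrix of each initial segment by at most $1$. It does not change $W$ on $J$, since a mass--resistance pair containing a deleted letter has negative sum. The remaining word has
\[
d\le CQ^{3/2},\qquad\Gamma\le CTQ^{1/2},\qquad\varphi^*\le T.
\]

Take $\rho=c_1Q^{-3}$. If one letter of a mass--resistance pair has $t$ above a suitable constant, then $\varphi_i+\varphi_k\le-T\le-d$ on $J$. There are at most $CQ^2$ other pairs. For these, $(\varphi_i+\varphi_k)''\le-cT$ on $J$ when $\eta_0$ is small, so $|\varphi_i+\varphi_k|<d$ on a set of measure at most $C\sqrt{d/T}$. Choose $c_1$ small and then $C_1$ large. The union of these sets has measure at most $CQ^{11/4}T^{-1/2}<\rho$, and
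\[
\Lambda\le C\big(Q^{3/2}+c_1T/Q\big)\log\big(CQ^{9/2}/c_1\big)\le T/2 .
\]
Proposition \ref{line} and \eqref{twenty} now give $y\in(0,\rho\eta)$ such that
\[
\mathcal W_n(x)-T\le\log\|B^n(x+iy)\|\le\mathcal W_n(x)+3T,\qquad|x|\le\eta,\quad40q\le n\le82q .
\]

The orbit of any $x\in[-\eta,\eta]$ can be cut into blocks of lengths $n_j\in[40q,41q)$, each starting at a point $x_j\in[-\eta,\eta]$. Apply Lemma \ref{AP} to these blocks, with $\Phi_j=\mathcal W_{n_j}(x_j)+3T\ge23T$ and $D=7T$. Each block contributes at least $7T$. Since $n^{-1}\log\|B^n(x+iy)\|\to L(E,y)$ for a.e.\ $x$, we get $L(E,y)\ge T/(6q)$. Finally, \eqref{conv} with $y'=\eta$ and \eqref{upT} give
\[
L(E)\ge T/(6q)-C\rho T\eta\ge T/(7q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds for $E_+$ in Theorem \ref{sharp}]
Energies with $\eta>\eta_0$ are covered by \eqref{pos}. For the others, let $q$ be the least denominator with $q\ge C_0/\eta$, and let $q'$ be the previous one. Then $q\le1/\|q'\omega\|$ and $q'<C_0/\eta\le C_0\sqrt K$. So $Q\le C\log^2K$ if $\omega\in SDC$, and $Q\le C$ if $\omega$ is of bounded type. Proposition \ref{quant} therefore applies for $T\ge C(\log K)^{24}$ and for $T\ge C$, respectively.
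\end{proof}

\section{Absolutely continuous spectrum below the threshold}

We first prove subcriticality. We then show that there is spectrum close to the threshold on both sides.

\begin{proof}[Proof of Theorem \ref{main}(a)]
We have $L(0,h)=0$, and $L(\cdot,h)$ is upper semicontinuous. So $E_->0$ by \eqref{crit}.

Let $\Delta<\infty$ and $K\ge1$. For a large constant $C_2$ put
\[
y=\frac1{C_2K^2},\qquad s=\frac y{C_2},\qquad n=\Big\lfloor\frac1{Ky^2}\Big\rfloor .
\]
Since $\re f(x+iy)=f(x)+O(y^2)$, we have
\[
K\re S_k(x+iy)=K\big(g(x+k\omega)-g(x)\big)+O(1),\qquad 0\le k\le n.
\]
Put $\lambda=s^{-1}\exp K\big(2g(x)-\min(g+g(\cdot+\omega))\big)$. For $0\le E\le s^2e^{-\Delta K}$, the entries in \eqref{string} at $x+iy$ satisfy $|r_k|\le Cs\lambda$ and $|Em_k|\le Cs/\lambda$. Conjugating by $\diag(\lambda^{1/2},\lambda^{-1/2})$ gives
\[
\log\|\tilde A^n(x+iy)\|\le CK+|\log s|+Cns .
\]
Hence $L(E,y)\le Cy(1+\log C_2)/C_2<2\pi y$, and \eqref{crit} applies.
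\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $y=K^{-1/2}$. By \eqref{upper} and \eqref{nd}, $L(E,y)\le CsK^{-1/2}$. This is less than $2\pi y$ when $s\le c$.
\end{proof}

\begin{lem}\label{ids}
For $E,E'>0$ we have $\cN(E)\log(1+E'/E)\le L(-E')$. Next, let $\Delta<\infty$ and $E=s^2e^{-\Delta K}$. If for all $\theta$
\[
s\sum_{k=0}^{n-1}e^{-Ka(\theta+k\omega)}\ge2\quad\text{and}\quad s\sum_{k=0}^{n-1}e^{-Kb(\theta+k\omega)}\ge2,
\]
then $\cN(E)\ge1/(3n)$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{thouless}. For the second, put $\hat m_k=se^{-Ka(\theta+k\omega)}$ and $\hat r_k=se^{-Kb(\theta+k\omega)}$. By \eqref{form},
\[
\frac{\langle u,Hu\rangle}{E\|u\|^2}=\frac{\sum(w_{k+1}-w_k)^2/\hat r_k}{\sum\hat m_kw_k^2}.
\]
Let $w=0$ outside $(0,3n)$ and $w=1$ on $[n,2n]$. On each of the two remaining blocks let $w_{k+1}-w_k$ be proportional to $\hat r_k$. The numerator is then at most $1$ and the denominator at least $2$. The test functions built in this way on consecutive blocks of length $3n$ are orthogonal, also with respect to $H$. The min-max principle gives the claim.
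\end{proof}

\begin{proof}[Proof of \eqref{limit}]
By \eqref{pos} and Theorem \ref{main}(a),
\[
\limsup K^{-1}\log E_+\le-\Delta\le\liminf K^{-1}\log E_- .
\]

\emph{Upper bound for $E_-$.} Fix $\gamma_1<\Delta$. We claim that $\ell$ is not affine on $(\gamma_1,\Delta)$. Recall that it is positive there.

If $\Delta=\infty$, unique ergodicity bounds each term in \eqref{ell} by $\epsilon(k_t-i_t+1)+C_\epsilon-\gamma$, for any $\epsilon>0$. So $\ell(\gamma)\to0$ as $\gamma\to\infty$, which proves the claim.

If $\Delta<\infty$, each term equals $\Delta-\gamma-a(\theta+i_t\omega)-b(\theta+k_t\omega)$. Therefore
\[
\ell(\gamma)\le(\Delta-\gamma)\,\big|\{a\le\Delta-\gamma\}\big|,\qquad\gamma<\Delta.
\]
The set $\{a=0\}$ is null. Otherwise, by Poincar\'e recurrence, some $S_n$ with $n\ge1$ would vanish on a set of positive measure, hence identically, forcing $f=0$. So $\ell(\gamma)=o(\Delta-\gamma)$ as $\gamma\uparrow\Delta$, which again proves the claim.

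Choose $\gamma_2\in(\gamma_1,\Delta)$ such that $\ell$ is not affine on $(\gamma_1,\gamma_2)$. Suppose that $\Sigma$ misses $(e^{-\gamma_2K},e^{-\gamma_1K})$ along a sequence $K\to\infty$. By \eqref{thouless}, for $\gamma\in(\gamma_1,\gamma_2)$,
\[
L(e^{-\gamma K})=\int_{E'\le e^{-\gamma_2K}}(-\gamma K-\log E')\,d\cN(E')+o(1).
\]
The integral is affine in $\gamma$, which contradicts Theorem \ref{main}(b). So for large $K$ this interval contains spectrum, and that spectrum is supercritical by \eqref{pos}. Hence $E_-\le e^{-\gamma_1K}$.

\emph{Lower bound for $E_+$.} We may assume $\Delta<\infty$. Fix $\epsilon>0$. Every orbit visits $\{a<\epsilon\}$ and $\{b<\epsilon\}$ with uniformly bounded gaps. Lemma \ref{ids} and \eqref{upper} thus give
\[
c_\epsilon se^{-\epsilon K}\le\cN(s^2e^{-\Delta K})\le3s,\qquad s\le1 .
\]
For large $K$ there is therefore spectrum with $e^{-3\epsilon K}\le s\le e^{-\epsilon K}$. It is subcritical by Theorem \ref{main}(a). Hence $E_+\ge e^{-(\Delta+6\epsilon)K}$.
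\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}(c)]
It remains to bound $E_+$ from below and $E_-$ from above. For $\omega$ of bounded type and $0<t\leq1$, any $C/t$ consecutive points of an orbit are $t$-dense.

Take $t=cK^{-1/2}$. Then Lemma \ref{ids}, \eqref{upper} and \eqref{nd} give
\[
csK^{-1/2}\le\cN(E)\le CsK^{-1/2},\qquad s\le1 .
\]
So there is spectrum with $s$ between two small constants. It is subcritical by part (a).

Now let $s=e^T$ with $T\ge2$ fixed, and take $t=c\eta$. Lemma \ref{ids} with $E'=e^{2T}E$, together with \eqref{upT}, gives
\[
c\sqrt{T/K}\le\cN(E)\le C\sqrt{T/K}
\]
for large $K$, with $c,C$ independent of $T$. So there is spectrum with $T$ between two large constants. It is supercritical by the upper bound for $E_+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
The first interval contains $0$. The second meets $\Sigma$ because $E_+\to0$ while $\max\Sigma\ge\max V\ge1$.

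Subcritical cocycles are almost reducible \cite{A1,A2}. On the set of almost reducible energies the spectral measures are absolutely continuous for a.e.\ $\theta$ \cite{A1}, and for every $\theta$ when $\omega$ is Diophantine \cite{AJ,A2}.

On $(E_+,\infty)$ we have $L>0$, so there is no absolutely continuous spectrum for any $\theta$ \cite{LS}. Part (a) is \cite[Theorem 1.1]{GJ}: for analytic potentials and Diophantine $\omega$, Anderson localization holds on $\{E\in\Sigma:L(E)>0\}$ for all phases outside a set of Hausdorff dimension zero. For (b), a non-constant analytic potential with irrational frequency has no eigenvalues for a dense $G_\delta$ set of phases. This is deduced from Gordon's theorem \cite{G} in \cite[footnote 1]{GJ}. For (c), Gordon's lemma \cite{CFKS} excludes eigenvalues for all $\theta$, as in \cite{Z}.
\end{proof}

\section{Alternating spectral types near the threshold}

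For Theorem \ref{many} we compare long products of $B$ with the model
\[
\cM(\xi,\phi)=R_\phi\,X(40\cos2\pi\xi),\qquad R_\phi=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}.
\]
It is triangular for $\phi\in\pi\Z$, and it is a strongly coupled almost Mathieu cocycle when $|\sin\phi|\ge1/2$.

\begin{prop}\label{real}
Given $N$ and $\epsilon>0$, there is $\epsilon_1>0$ with the following property. Suppose that $0<q(q\omega-p)<\epsilon_1$ for infinitely many coprime $p,q$ with $q>0$. Then there is a trigonometric polynomial $f$, with $(f,\omega)$ non-degenerate, for which the following holds along a sequence $\delta\to0$, with $K=\delta^{-2}$.

There are $\alpha\in\T$, a continuous increasing function $E(\phi)>0$ on $[0,(N+1)\pi]$, and lower triangular matrices $P(\phi)$ with positive diagonal. For each $\theta\in\R$ there are integers $t_0<t_1<\cdots$ with $\delta t_j/j\to1$ such that, at energy $E(\phi)$,
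\begin{equation}\label{approx}
\big\|P^{-1}B^{t_{j+1}-t_j}(\theta+t_j\omega+iy\delta)P-\cM(\xi_0+j\alpha+iy,\phi)\big\|\le\epsilon
\end{equation}
for all $j\ge0$, $0\le y\le2$ and all $\phi$. Here $\xi_0=\theta/\delta+\mathrm{const}$.
\end{prop}

\begin{proof}
We approximate in three stages, each with error at most $\epsilon/3$. All estimates are uniform for $|\im\xi|\le2$. By Poisson summation,
\[
\cG_\mu(\xi):=\sum_{n\in\Z}e^{-\mu(\xi+n)^2}=\sqrt{\pi/\mu}\;\Theta_\mu(\xi),\qquad
\Theta_\mu(\xi)=\sum_{n\in\Z}e^{-\pi^2n^2/\mu}e^{2\pi in\xi}.
\]

\emph{Step 1: a mosaic string.} For $0<k<\pi$ put
\[
\sigma=2\sin(k/2),\qquad P=\begin{pmatrix}1&0\\\sin(k/2)&\cos(k/2)\end{pmatrix}.
\]
Then $P^{-1}Y(\sigma)X(\sigma)P=R_k$ and $P^{-1}X(t)P=X(t/\cos(k/2))$. Hence, for an integer $\kappa\geq1$,
\begin{equation}\label{mosaic}
P^{-1}\big(Y(\sigma)X(\sigma)\big)^{\kappa-1}Y(\sigma)X\big(\sigma\Theta_\mu(\xi)\big)P
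=R_{\kappa k}\,X\big(2\tan(k/2)(\Theta_\mu(\xi)-1)\big).
\end{equation}
Put $\chi=e^{-\pi^2/\mu}$ and define $k_0$ by $\chi\tan(k_0/2)=10$. As $\mu\to0$,
\[
2\tan(k_0/2)(\Theta_\mu(\xi)-1)=40\cos2\pi\xi+O(\chi^3).
\]
Fix $\mu$ small, then $\kappa$ large, and set $k=(2\pi\lfloor\kappa k_0/2\pi\rfloor+\phi)/\kappa$. Then \eqref{mosaic} is within $\epsilon/3$ of $\cM(\xi,\phi)$.

\emph{Step 2: Gaussian weights.} For an integer $\nu\geq1$ put $\mu'=\mu/\nu^2$, and define $s=s(\phi)$ by $s\nu\sqrt{\pi/\mu}=\sigma$. Then $s\nu\cG_\mu=\sigma\Theta_\mu$, and $s\cG_{\mu'}\to\sigma$ as $\nu\to\infty$. Fix $\nu$ so large that, after conjugation by $P$, the product
\begin{equation}\label{gauss}
Y\big(s\cG_{\mu'}(\xi^{(2\kappa)})\big)X\big(s\cG_{\mu'}(\xi^{(2\kappa-1)})\big)\cdots
Y\big(s\cG_{\mu'}(\xi^{(2)})\big)X\big(s\nu\cG_\mu(\xi)\big)
\end{equation}
is within $\epsilon/3$ of \eqref{mosaic}, for all $\xi^{(l)}$ in the strip. We will take $E(\phi)=s(\phi)^2e^{-\Delta K}$.

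\emph{Step 3: the choice of $f$.} Let $R$ be large, depending only on $\epsilon$ and the constants fixed so far, and put $\epsilon_1=1/(10\kappa R)$. Write $\delta=q\omega-p$ for the pairs in the hypothesis.

By Weyl's metric theorem, for a.e.\ $(\vartheta_1,\dots,\vartheta_{2\kappa})$ the vectors $(q\vartheta_l)_l$ are dense in $\T^{2\kappa}$ along the given $q$. So we can choose the $\vartheta_l$ on distinct orbits of the rotation, and pass to a subsequence along which $q\vartheta_l\to l/(2\kappa+1)$ mod $1$.

Choose a trigonometric polynomial $g$ with $|g|\le1$, equal to $\pm1$ exactly at the following points:
\begin{itemize}
\item $g=1$ and $g''=-\mu$ at $\vartheta_1+n\omega$, for $0\le n<\nu$;
\item $g=1$ and $g''=-\mu'$ at $\vartheta_l$, for odd $l\ge3$;
\item $g=-1$ and $g''=\mu'$ at $\vartheta_l$ and $\vartheta_l+\omega$, for even $l$.
\end{itemize}
To obtain $g$, approximate a smooth function with these properties in $C^2$, keeping its $2$-jets at these points. Let $f=g-g(\cdot-\omega)$. The zeros of $a$ are the points in the first two items, and the zeros of $b$ are the $\vartheta_l$ with $l$ even. At displacement $x$ from a zero, $a$ or $b$ equals $\mu x^2+O(x^3)$ for the points in the first item, and $\mu'x^2+O(x^3)$ for the others.

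\emph{Step 4: the order of the visits.} Let $t_j$ be the least integer $t$ with $q\theta+t\delta\ge j$, and consider the block $t_j\le t<t_{j+1}$. Call a mass \emph{near} if $\theta+t\omega$ is within $R\delta$ of a zero of $a$. Define near resistances in the same way, using $b$.

For a zero $\vartheta$ write $q\vartheta=n+\tau$ with $n\in\Z$ and $0<\tau<1$. Then
\[
\theta+t\omega-\vartheta=\frac{q\theta+t\delta-j-\tau}q+\frac{tp+j-n}q .
\]
The first numerator lies in $[-\tau,1-\tau)$, the number $\tau$ is close to some $l/(2\kappa+1)$, and $Rq\delta<1/(10\kappa)$. So $\|\theta+t\omega-\vartheta\|\le R\delta$ holds exactly when
\[
tp\equiv n-j\pmod q\qquad\text{and}\qquad|q\theta+t\delta-j-\tau|\le Rq\delta .
\]
The second condition shows that the near letters come in $2\kappa$ consecutive groups, in the order $l=1,\dots,2\kappa$.

Let $pp^*\equiv1$ mod $q$. The first condition shows that the displacements from $\vartheta$, divided by $\delta$, run once through $(\xi+\Z)\cap[-R,R]$, where
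\[
\xi=\frac{q\theta-j-\tau}{q\delta}+\frac{(n-j)p^*}q .
\]
For $\vartheta=\vartheta_1$ this is $\xi_0+j\alpha$, with $\alpha=-1/(q\delta)-p^*/q$ and $\xi_0=\theta/\delta+\mathrm{const}$. The other $\nu-1$ zeros of the first group are visited $1,\dots,\nu-1$ steps later, with the same displacements.

Letters in one group are of the same type, so their weights add. Since $K\delta^2=1$, the product of the near letters differs by $o(1)$, as $\delta\to0$, from \eqref{gauss} with $\xi=\xi_0+j\alpha+iy$ and with each Gaussian sum restricted to $|\re\xi^{(l)}+n|\le R$ (where $\xi^{(1)}=\xi$).

\emph{Step 5: the other letters.} As $q\delta<1/2$, the fraction $p/q$ is a convergent. Let $q_+$ be the next denominator. Then $1/\delta<2q_+$, and $\|t\omega\|\ge\delta$ for $0<t<q_+$. So the points $\theta+t\omega$ of a block form at most two $\delta$-separated sets.

In a fixed neighborhood of a zero $\vartheta$ of $a$, for $0\leq y\leq2$ and small $\delta$,
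\[
K\re a\big(\vartheta+\delta(x+iy)\big)\ge\mu'x^2/2-8\mu ,
\]
and likewise for $b$. The letters outside these neighborhoods have total weight $O(\delta^{-1}e^{-c/\delta^2})$. Thus the absolute values of all the weights in the block sum to at most $C'+o(1)$. The letters that are not near contribute at most
\[
C'\sum_{n\ge R-1}e^{-\mu'n^2/2}+o(1).
\]
Here $C'$ depends only on $\mu,\kappa,\nu$, and not on $\omega$ or $g$. The omitted Gaussian tails obey the same bound. By \eqref{delete}, if $R$ was chosen large enough and $\delta$ is small, the block is within $\epsilon/3$ of \eqref{gauss} after conjugation by $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
First suppose that Proposition \ref{real} applies to $\omega$, for a small absolute constant $\epsilon$ specified below. For $1\le m\le N$ let
\[
I_{2m-1}=E\big((m\pi-\phi_0,\,m\pi+\phi_0)\big),\qquad I_{2m}=E\big((m\pi+\pi/6,\,m\pi+5\pi/6)\big),
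\]
where $\phi_0<\pi/6$ is small. Since $\cM(\xi,\phi+\pi)=-\cM(\xi,\phi)$, it suffices to study the model for $m=0$.

\emph{Odd intervals.} After a constant diagonal conjugation, $\|\cM(\xi,0)\|\le3/2$ on $\im\xi=1$. Choose $\phi_0$ and $\epsilon$ so small that, in these coordinates, the blocks in \eqref{approx} have norm at most $2$ for $y=1$ and $|\phi|\le\phi_0$. Then $L(E,\delta)\le\delta\log2<2\pi\delta$. By \eqref{crit}, all of $\Sigma\cap I_{2m-1}$ is subcritical.

\emph{Even intervals.} Here $\sin\phi\ge1/2$. The change of variables $(w,w')=(w,\,w\cos\phi-v\sin\phi)$ and its inverse are then uniformly bounded. It turns $\cM$ into
\begin{equation}\label{amo}
\begin{pmatrix}U&-1\\1&0\end{pmatrix},\qquad U(\xi,\phi)=2\cos\phi-40\sin\phi\cos2\pi\xi .
\end{equation}
Put $\lambda=20\sin\phi\ge10$. On $\im\xi=y\in\{1,2\}$, the number $|U|$ is within $3$ of $\lambda e^{2\pi y}$. So for small $\epsilon$ each block has norm at most $2\lambda e^{2\pi y}$. It also preserves the cone $|w'|\le|w|$ and multiplies $|w|$ there by at least $\frac12\lambda e^{2\pi y}$. By convexity,
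\[
L(E)\ge2L(E,\delta)-L(E,2\delta)\ge\delta\log(\lambda/8)>0 .
\]

\emph{Each interval meets $\Sigma$.} Choose $\theta$ so that $\xi_0=1/4$, and put $\xi_j=\xi_0+j\alpha$. Let $\cT(\phi)$ be the $n\times n$ tridiagonal matrix with diagonal $U(\xi_j,\phi)$, $1\le j\le n$, and off-diagonal entries $-1$. By \eqref{amo},
\[
\big(\cM(\xi_n,\phi)\cdots\cM(\xi_0,\phi)\big)_{12}=\sin\phi\,\det\cT(\phi).
\]
Let $\iota(\phi)$ be the number of negative eigenvalues of $\cT(\phi)$. The kernel of $\cT(\phi)$ has dimension at most one, so $\iota$ changes by at most one at each zero of the determinant. Away from the zeros, the determinant has sign $(-1)^\iota$. We claim that for any $\alpha$ and large $n$, the number $\iota$ changes by at least three on $(\pi/6,5\pi/6)$, and also on one of $(-\phi_0,0)$ and $(0,\phi_0)$.

At $\phi=\pi/6$ and $\phi=5\pi/6$ we have $\cT=\Xi+\sqrt3$ and $\cT=\Xi-\sqrt3$, where $\Xi$ has diagonal $-20\cos2\pi\xi_j$. By recurrence, there are three sites, at mutual distance at least $3$, where this diagonal is at most $1/2$ in modulus. For vectors supported on these sites, $\|\Xi u\|\le\frac32\|u\|$. So $\Xi$ has at least three eigenvalues in $[-3/2,3/2]$, which proves the first part of the claim.

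Next, $\cT(0)>0$. The quadratic form of $\cT(\phi_0)+\cT(-\phi_0)$ on the indicator of an interval of length $l$ equals $4l\cos\phi_0-4(l-1)$. This is negative for large $l$. Take five non-adjacent intervals of that length. One of the two forms $\cT(\pm\phi_0)$ is negative on three of their indicators, hence on their span. This proves the second part.

So the $(1,2)$ entry of the model product changes sign at least three times in each of our intervals of $\phi$. These are finitely many strict inequalities. They persist under small changes of $\alpha$ and of the factors. By compactness of $\T$, one $\epsilon>0$ works for all $\alpha$, with $n$ depending on $\alpha$.

Conjugation by $P$ preserves the sign of the $(1,2)$ entry. Hence the $(1,2)$ entry of $B^{t_{n+1}-t_0}(\theta+t_0\omega)$ has at least three zeros in each $I_j$. These zeros are eigenvalues of the Dirichlet restriction of $H$ to $(t_0,t_{n+1})$. Some nonzero combination $u$ of three corresponding eigenvectors vanishes at both end sites. If $E_*$ is the midpoint of $I_j$, then $\|(H-E_*)u\|<\frac12|I_j|\,\|u\|$. Thus $\Sigma\cap I_j\ne\emptyset$.

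\emph{General $\omega$.} Einsiedler, Fishman and Shapira \cite{EFS} proved that for every irrational $\omega$,
\[
\sup_{l\ge1}\ \limsup_{n\to\infty}a_n(l\omega)=\infty,
\]
where $a_n(\cdot)$ are the partial quotients. So for some nonzero integer $l$, of suitable sign, the frequency $l\omega$ satisfies the hypothesis of Proposition \ref{real}. Let $f$ be the trigonometric polynomial obtained for $l\omega$. The operator for $(f(l\,\cdot),\omega)$ at phase $\theta$ equals the operator for $(f,l\omega)$ at phase $l\theta$. This substitution preserves non-degeneracy, subcriticality and supercriticality, so $f(l\,\cdot)$ has the required properties.
\end{proof}

\end{document}
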